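\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H^{n-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}

\title[Steklov eigenvalues and mean curvature]{Mean curvature controls the Steklov spectrum of submanifolds with prescribed boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the Steklov eigenvalues of an $n$-dimensional submanifold $M$ of Euclidean space from above and from below, with the exponent of Weyl's law, in terms of its boundary and of $\int_M|H|^{n-1}$, where $H$ is the mean curvature. In particular, the Steklov spectra of all minimal submanifolds spanning a given connected boundary agree up to a bounded factor. Nothing is assumed about symmetry, topology, orientability or a collar of the boundary. No smaller power of $|H|$ gives a lower bound. For $n\geq 3$ we prove a heat trace estimate whose constant depends only on $n$. We also show that upper bounds on volume growth imply lower bounds on Steklov eigenvalues.
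\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact Riemannian manifold of dimension $n\geq2$ with boundary $\Sigma$ and outward unit conormal $\nu$. A number $\sigma$ is a Steklov eigenvalue of $M$ if the problem
$$\Delta u=0\ \text{ in }M,\qquad \partial_\nu u=\sigma u\ \text{ on }\Sigma$$
has a nontrivial solution. We list the eigenvalues with multiplicity as $0=\sigma_0\leq\sigma_1\leq\cdots$. By Weyl's law, $\sigma_k$ grows like $(k/|\Sigma|)^{1/(n-1)}$. See \cite{CGGS} for a survey.

Colbois, Girouard and Gittins \cite{CGG} asked how much of this spectrum is controlled by the boundary when $M$ lies in Euclidean space. Fix a closed, smooth, embedded submanifold $\Sigma\subset\R^m$ of dimension $n-1$, with $b$ connected components. A \emph{filling} of $\Sigma$ is a compact $n$-manifold $M$ without closed components, smoothly immersed in $\R^m$ so that $\partial M$ is mapped diffeomorphically onto $\Sigma$. It carries the induced metric, and it need not be embedded or orientable.

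The upper bound $\sigma_k(M)\leq C_\Sigma|M|k^{2/(n-1)}$ was proved in \cite{CGG}. The lower bounds of that paper are restricted to hypersurfaces of revolution. Some restriction is needed: Colbois, Girouard and M\'etras \cite{CGM} showed that every $\sigma_k$ can tend to zero while the boundary is fixed and the volume and diameter converge. The available lower bounds of Weyl order require control of a collar of $\Sigma$ in $M$, through its width and its curvature \cite{PS,CGH}. Other general lower bounds involve Cheeger-type constants \cite{Ja,HM} or Neumann eigenvalues \cite{CCH}, which must then be estimated in turn.

Our main result is that a single integral of the mean curvature gives both upper and lower bounds. Let $H$ be the trace of the second fundamental form of $M$, and set
$$W(M)=\int_M|H|^{n-1}\,dV_M.$$

\begin{thm}\label{thm:main}
There are constants $c_\Sigma,C_\Sigma>0$, depending only on $\Sigma$, such that every filling $M$ of $\Sigma$ satisfies, for all $k\geq b$,
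$$c_\Sigma\min\Big\{k^{1/(n-1)},\frac{k}{W(M)}\Big\}\leq\sigma_k(M)\leq C_\Sigma\big(1+W(M)\big)k^{1/(n-1)}.$$
\end{thm}

Here $k/0=\infty$. The condition $k\geq b$ is needed because $M$ may have $b$ components. When $H=0$, the bounds no longer refer to $M$.

\begin{cor}\label{cor:minimal}
Every minimal submanifold $M$ which fills $\Sigma$ satisfies
$$c_\Sigma k^{1/(n-1)}\leq\sigma_k(M)\leq C_\Sigma k^{1/(n-1)}\qquad\text{for all }k\geq b.$$
\end{cor}

\begin{rem}
The substance of the corollary is the lower bound. The submanifold is not assumed to be stable and its topology is arbitrary. It may also return arbitrarily close to its own boundary, or pass through it.
\end{rem}

In dimension at least three, the dependence on $\Sigma$ can be made explicit. Let $R\in(0,\infty)$ be the \emph{reach} of $\Sigma$, that is, the largest number such that each point at distance less than $R$ from $\Sigma$ has a unique nearest point on $\Sigma$.

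\begin{thm}\label{thm:heat}
Let $n\geq3$. There is a constant $C$, depending only on $n$, such that for every $\Sigma$, every filling $M$ and every $t>0$,
$$\sum_{k\geq0}e^{-t\sigma_k(M)}\leq C\Big(\frac{|\Sigma|}{t^{n-1}}+\frac{W(M)}{t}+\frac{|\Sigma|}{R^{n-1}}\Big).$$
In particular, if $M$ is minimal then $\sigma_k(M)\geq c\,(k/|\Sigma|)^{1/(n-1)}-1/R$ for all $k$, where $c>0$ depends only on $n$.
\end{thm}

\begin{rem}
This is a Steklov counterpart, with a non-sharp constant, of the heat kernel and Dirichlet eigenvalue bounds of Cheng, Li and Yau \cite{CLY} for minimal submanifolds. The constant does not depend on the codimension, and the mean curvature enters only a term of lower order as $t\to0$. We do not know whether the estimate holds with a universal constant when $n=2$.
\end{rem}

The integral $W(M)$ is the one that controls the diameter in the work of Topping \cite{To} and of Menne and Scharrer \cite{MS}. The next result shows that its exponent cannot be lowered in Theorem~\ref{thm:main}. It also shows that our lower bound is optimal, simultaneously in $k$ and $W$, up to a logarithm.

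\begin{thm}\label{thm:sharp}
Let $\Sigma=\Sp^{n-1}\times\{0\}\subset\R^{n+1}$.
\begin{enumerate}
\item There are embedded fillings $M_j$, diffeomorphic to the ball $\mathbb B^n$, such that $|M_j|\to|\mathbb B^n|$ and $\int_{M_j}|H|^p\to0$ for every $0<p<n-1$, while $\sigma_k(M_j)\to0$ for every $k$.
\item There are $c,C>0$, depending only on $n$, such that for $k\geq1$ and $w\geq2$,
$$c\min\Big\{k^{\frac1{n-1}},\frac kw\Big\}\leq\inf_{W(M)\leq w}\sigma_k(M)\leq C\min\Big\{k^{\frac1{n-1}},\frac{k\log w}{w}\Big\}.$$
\end{enumerate}
\end{thm}

Behind these results is a fact which does not involve curvature: a filling can only have small eigenvalues if it has a lot of volume in some ball centered on the boundary. For $r>0$, let
\begin{equation}\label{def:K}
K_M(r)=\sup_{x\in\Sigma,\ 0<s\leq r}\frac{|M\cap B(x,s)|}{s^{n-1}},
\end{equation}
where $B(x,s)$ is the Euclidean ball and volume is counted with multiplicity.

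\begin{thm}\label{thm:volume}
There are constants $a_\Sigma,c_\Sigma,C_\Sigma>0$ such that, with $r_k=a_\Sigma k^{-1/(n-1)}$, every filling $M$ of $\Sigma$ satisfies
$$\frac{c_\Sigma}{K_M(r_k)}\leq\sigma_k(M)\leq C_\Sigma\frac{K_M(r_k)}{r_k^2}\qquad\text{for all }k\geq b.$$
In particular, if $|M\cap B(x,s)|\leq\Theta s^n$ for all $x\in\Sigma$ and $s>0$, then, after changing the constants,
$$c_\Sigma\Theta^{-1}k^{1/(n-1)}\leq\sigma_k(M)\leq C_\Sigma\Theta\,k^{1/(n-1)}.$$
\end{thm}

\begin{rem}
The intersection index $i(M)$ is the largest number of points in which a transverse $(m-n)$-plane meets $M$. By \cite{CDE}, one may take $\Theta=\frac12|\Sp^n|\,i(M)$. The resulting upper bound is due to Colbois and Gittins \cite{CGi}, and our proof of the upper bound is theirs. The lower bound is new. It applies, for example, to all fillings contained in $n$-dimensional algebraic varieties of bounded degree.
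\end{rem}

The same fact holds for abstract Riemannian manifolds. Colbois and Girouard \cite{CG} gave upper bounds in terms of metric quantities such as the distortion
$$\gamma=\sup_{x\neq y\in\Sigma}\frac{d_\Sigma(x,y)}{d_M(x,y)}.$$
The following is a lower bound of the same nature.

\begin{thm}\label{thm:riemannian}
Let $\Sigma$ be a closed, connected Riemannian manifold of dimension $n-1$. There are $a_\Sigma,c_\Sigma>0$ such that every compact, connected Riemannian manifold $M$ with boundary isometric to $\Sigma$ satisfies
$$\sigma_k(M)\geq\frac{c_\Sigma}{\gamma^{2n-2}\,K_M(a_\Sigma k^{-1/(n-1)})}\qquad\text{for all }k\geq1,$$
where $K_M$ is defined by \eqref{def:K} using the intrinsic balls of $M$.
\end{thm}

\subsection*{Plan of the paper}
Section~\ref{sec:general} collects standard facts. In Section~\ref{sec:trace} we use the degree modulo two to show that, in any filling, a set which separates two parts of the boundary must have large area. This leads to a local trace inequality, from which Theorems~\ref{thm:volume} and \ref{thm:riemannian} are deduced in Section~\ref{sec:volume}. Theorems~\ref{thm:heat} and \ref{thm:main} are proved in Section~\ref{sec:curvature}. The main step there is a Faber--Krahn inequality which only sees the mean curvature on the support of the test function. The examples of Theorem~\ref{thm:sharp} are constructed in Section~\ref{sec:twist}.

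\section{Some general facts about eigenvalues and submanifolds}\label{sec:general}

The letters $c,C$ denote positive constants depending only on $n$, while $c_\Sigma,C_\Sigma$ may depend on $\Sigma$. Their values can change from line to line. We use the same letter for a point of $M$ and for its image in $\R^m$, and $M\cap B$ denotes the preimage of a set $B\subset\R^m$. We identify $\partial M$ with $\Sigma$. For $E\subset M$ we write $E_\Sigma=E\cap\partial M$. The Hausdorff measure $\Ha$ on $M$ is that of the Riemannian metric.

The eigenvalues are given by
\begin{equation}\label{minmax}
\sigma_k(M)=\min_{V}\max_{0\neq u\in V}\frac{\int_M|\nabla u|^2\,dV_M}{\int_\Sigma u^2\,dV_\Sigma},
\end{equation}
where $V$ ranges over the $(k+1)$-dimensional subspaces of $H^1(M)$. Thus $\sigma_k$ is at most the largest Rayleigh quotient of any $k+1$ disjointly supported functions. In the other direction, $\sigma_k\geq1/\ell$ as soon as $\int_\Sigma u^2\leq\ell\int_M|\nabla u|^2$ for all smooth $u$ in the common kernel of at most $k$ linear functionals.

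For a Lipschitz map $X:M\to\R^m$, the first variation formula reads
\begin{equation}\label{firstvar}
\int_M\diver_MX\,dV_M=-\int_MH\cdot X\,dV_M+\int_\Sigma X\cdot\nu\,dV_\Sigma.
\end{equation}

We need two standard properties of the reach; see \cite[Section 4]{Fe} and \cite[Sections 5 and 6]{NSW}. Let $d=\dist(\cdot,\Sigma)$ in $\R^m$. The nearest point projection $\pi:\{d<R\}\to\Sigma$ is smooth. If $P$ is the orthogonal projection onto $T_{\pi(y)}\Sigma$, then $D\pi_y=(I-A)^{-1}P$, where $A$ is the shape operator of $\Sigma$ for the normal vector $y-\pi(y)$, and $\|A\|\leq d(y)/R$. Hence
\begin{equation}\label{dpi}
\|D\pi\|\leq2\quad\text{and}\quad\|D\pi-P\|\leq 2d/R\qquad\text{on }\{d\leq R/2\}.
\end{equation}
Next, there is $\varepsilon=\varepsilon(n)\in(0,1/4]$ with the following property. For $x\in\Sigma$, the orthogonal projection $p_x$ onto $x+T_x\Sigma$ maps $\Sigma\cap B(x,\varepsilon R)$ diffeomorphically, with $2$-Lipschitz inverse, onto a set containing the disk of radius $\varepsilon R/2$ about $x$. In particular,
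\begin{equation}\label{ahlfors}
c\,r^{n-1}\leq|\Sigma\cap B(x,r)|\leq Cr^{n-1}\qquad\text{for }x\in\Sigma,\ r\leq\varepsilon R.
\end{equation}

\section{A trace inequality for arbitrary fillings}\label{sec:trace}

\subsection{Sets which separate the boundary}
A \emph{chart} is a smooth embedding $\phi:Q\to\Sigma$ of an open cube $Q\subset\R^{n-1}$ of side at most $R$, such that $\frac12|v|\leq|D\phi(v)|\leq2|v|$ for all vectors $v$. The Lebesgue measure of $Q$ and the volume of $\Sigma$ are then comparable. The \emph{tent} over $Q$ is the open set
$$T(Q)=\Big\{y\in M:\ d(y)<R,\ \pi(y)\in\phi(Q),\ d(y)<\tfrac18\dist\big(\phi^{-1}\pi(y),\partial Q\big)\Big\}.$$
Tents over subcubes are defined by restricting $\phi$. Nested subcubes have nested tents, and disjoint subcubes have disjoint tents. If $Q$ has side $s$ and center $a$, then
\begin{equation}\label{tentball}
T(Q)\subset M\cap B(\phi(a),2\sqrt n\,s).
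\end{equation}

The next lemma holds with no hypothesis on the filling. The use of degree theory to prove inequalities of this kind goes back to Semmes \cite{Se}; see also \cite{Ki,BMW}. Those papers assume quantitative local contractibility. Here the degree is supplied by the prescribed boundary.

\begin{lemma}\label{lem:separation}
Let $E,E'$ be disjoint open subsets of a filling $M$, and let $S=M\setminus(E\cup E')$. For every chart $\phi:Q\to\Sigma$,
$$\min\big\{|\phi^{-1}(E_\Sigma)|,|\phi^{-1}(E'_\Sigma)|\big\}\leq C\,\Ha\big(S\cap T(Q)\big).$$
\end{lemma}

\begin{proof}
Write $A=\phi^{-1}(E_\Sigma)$ and $A'=\phi^{-1}(E'_\Sigma)$. We view them as subsets of the base $Q\times\{0\}$ of the convex pyramid
$$\widehat Q=\big\{(a,s):\ a\in Q,\ 0\leq s<\tfrac18\dist(a,\partial Q)\big\}.$$

\smallskip\noindent\textbf{First step.} We map $S$ to a set which separates $A$ from $A'$ in $\widehat Q$.

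Let $\rho\geq0$ be a smooth function on $M$ which vanishes exactly on $\partial M$, with $\nabla\rho\neq0$ there and $|\nabla\rho|\leq1$ everywhere. On $T(Q)$ we can write $y-\pi(y)=\rho\zeta$ with $\zeta$ smooth. Hence
$$h=\sqrt{d^2+\rho^2}=\rho\sqrt{1+|\zeta|^2}$$
is smooth, vanishes only on $\partial M$, and has nonzero gradient there. Set $\Phi=(\phi^{-1}\circ\pi,h)$ and $\Omega=\{y\in T(Q):\Phi(y)\in\widehat Q\}$. By \eqref{dpi}, $\|D\Phi\|\leq5$. Since $d\leq h$, the preimage of a compact subset of $\widehat Q$ is closed in $M$, so $\Phi:\Omega\to\widehat Q$ is proper. Therefore $Y=\Phi(S\cap\Omega)$ is closed in $\widehat Q$, and
$$\Ha(Y)\leq5^{n-1}\Ha(S\cap T(Q)).$$

A base point $(a,0)$ has the single preimage $\phi(a)\in\partial M$, at which $D\Phi$ is invertible. By properness, each point of $\widehat Q$ close to $(a,0)$ is a regular value with exactly one preimage, and this preimage is close to $\phi(a)$.

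Let $O$ be a component of $\widehat Q\setminus Y$. The set $E\cap\Phi^{-1}(O)$ is open and closed in $\Phi^{-1}(O)$, so $\Phi$ maps it properly to $O$. This map has a degree modulo two over the connected open set $O\cap\{s>0\}$. By the previous paragraph, the degree is $1$ if $O$ meets $A$, and it is $0$ if $O$ meets $A'$. So no component of $\widehat Q\setminus Y$ meets both $A$ and $A'$.

\smallskip\noindent\textbf{Second step.} We show that $\Ha(Y)\geq c\min\{|A|,|A'|\}$.

Rescale so that $Q$ has side $1$, and let $a_0$ be its center. The ball $B$ of radius $1/64$ about $(a_0,1/32)$ lies in $\widehat Q$. Let $B_1$ be the set of points of $B$ that do not belong to a component of $\widehat Q\setminus Y$ meeting $A$. After exchanging $A$ and $A'$ if necessary, $|B_1|\geq|B|/2$. Every segment from $A$ to $B_1$ meets $Y$.

For $a\in A$ and $v\in\R^{n-1}$, consider the ray $\{(a+sv,s):s\geq0\}$. It can meet $B$ only if $|v|\leq64\sqrt n$. Moreover, for each $a$,
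$$\int_{\R^{n-1}}\int_0^1\mathbf 1_{B_1}(a+sv,s)\,s^{n-1}\,ds\,dv=|B_1|\geq c.$$
Integrating over $A$, we find $v$ with $|v|\leq 64\sqrt n$ such that the ray from $a$ meets $B_1$ for a set of $a\in A$ of measure at least $c|A|$. All these rays meet $Y$. Hence the image of $Y$ under the $C$-Lipschitz map $(a,s)\mapsto a-sv$ has measure at least $c|A|$.
\end{proof}

We will also use a version for balls. Put $\kappa=4\sqrt n$ and $r_0=\varepsilon R/(5\kappa)$. For $x\in\Sigma$ and $r\leq r_0$, the restriction of $p_x^{-1}$ to a cube of side $2r$ centered at $x$ is a chart whose image contains $\Sigma\cap B(x,r)$. Lemma~\ref{lem:separation} and \eqref{tentball} give
\begin{equation}\label{sepball}
\min\big\{|E_\Sigma\cap B(x,r)|,|E'_\Sigma\cap B(x,r)|\big\}\leq C\,\Ha\big(S\cap B(x,\kappa r)\big).
\end{equation}

\subsection{The local trace inequality}
We now combine Lemma~\ref{lem:separation} with the stopping time argument used for Carleson measures \cite[Chapter II]{St}. Given a chart, let
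$$K(Q)=\sup\big\{|T(Q')|/|Q'|:\ Q'\subset Q\text{ is a dyadic subcube}\big\},$$
where $Q'=Q$ is allowed. Denote by $u_Q$ the mean of $u$ over $\phi(Q)$ with respect to $dV_\Sigma$.

\begin{prop}\label{prop:trace}
For every chart and every Lipschitz function $u$ on $M$,
$$\int_{\phi(Q)}|u-u_Q|^2\,dV_\Sigma\leq CK(Q)\int_{T(Q)}|\nabla u|^2\,dV_M.$$
\end{prop}

\begin{proof}
Let $\mu$ be a median of $u\circ\phi$ on $Q$, and let $w$ be $(u-\mu)_+$ or $(\mu-u)_+$. It suffices to prove that $\int_Q(w\circ\phi)^2\leq CK(Q)\int_{T(Q)}|\nabla w|^2$.

For $\lambda>0$, the open set $A_\lambda=\{w\circ\phi>\lambda\}$ has measure at most $|Q|/2$. Let $Q_i$ be the maximal dyadic subcubes in which $A_\lambda$ has density greater than $2^{-n}$. They are disjoint and cover $A_\lambda$ up to a null set. The density of $A_\lambda$ in $Q_i$ is at most $1/2$: either $Q_i=Q$, or the density in the parent of $Q_i$ is at most $2^{-n}$. The open sets $G_\lambda=\bigcup_iT(Q_i)$ decrease as $\lambda$ increases, and
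\begin{equation}\label{Gvol}
|G_\lambda|\leq K(Q)\sum_i|Q_i|\leq2^nK(Q)|A_\lambda|.
\end{equation}
For all but countably many $\lambda$, the set $\{w\circ\phi=\lambda\}$ is null. For such $\lambda$, apply Lemma~\ref{lem:separation} on each $Q_i$ with $E=\{w>\lambda\}$ and $E'=\{w<\lambda\}$. Summing over $i$ gives
\begin{equation}\label{level}
|A_\lambda|\leq C\,\Ha\big(\{w=\lambda\}\cap G_\lambda\big).
\end{equation}

Let $w^*(y)=\sup\{\lambda:y\in G_\lambda\}$, with $\sup\emptyset=0$. By \eqref{level} and the coarea formula,
$$\int_Q(w\circ\phi)^2=\int_0^\infty2\lambda|A_\lambda|\,d\lambda\leq C\int_{T(Q)}w^*|\nabla w|\,dV_M.$$
On the other hand, $\{w^*>\lambda\}\subset G_\lambda$, so \eqref{Gvol} gives
$$\int_{T(Q)}(w^*)^2\,dV_M\leq2^nK(Q)\int_Q(w\circ\phi)^2.$$
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{rem}\label{rem:lipschitz}
In this section we have not used that the map $M\to\R^m$ is an isometric immersion. The proofs apply to any compact Riemannian manifold $M$ with a smooth $1$-Lipschitz map to $\R^m$ that restricts to a diffeomorphism $\partial M\to\Sigma$. Boundary integrals are then taken with respect to the volume of $\Sigma\subset\R^m$.
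\end{rem}

\section{Bounds in terms of volume growth}\label{sec:volume}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Fix charts $\phi_\alpha:Q_\alpha\to\Sigma$, $1\leq\alpha\leq N$, of common side $s_0$, whose images cover $\Sigma$. Set $a_\Sigma=4\sqrt n\,s_0N^{1/(n-1)}$. By \eqref{tentball}, a subcube $Q$ of side $s$ satisfies $K(Q)\leq CK_M(2\sqrt n\,s)$.

Suppose that $k\geq N$, and let $L$ be the integer part of $(k/N)^{1/(n-1)}$. Divide each $Q_\alpha$ into $L^{n-1}$ equal cubes. This produces at most $k$ cubes, whose side $s$ satisfies $2\sqrt n\,s\leq r_k$. A point of $M$ lies in at most $N$ of their tents. If $u_Q=0$ for all these cubes, Proposition~\ref{prop:trace} gives
\begin{equation}\label{global}
\int_\Sigma u^2\,dV_\Sigma\leq C_\Sigma K_M(r_k)\int_M|\nabla u|^2\,dV_M.
\end{equation}
This proves the lower bound for $k\geq N$.

If $b\leq k<N$, then $2\sqrt n\,s_0\leq r_k$, and we apply Proposition~\ref{prop:trace} to the cubes $Q_\alpha$ themselves. When the images of $\phi_\alpha$ and $\phi_\beta$ overlap, integration over the overlap gives
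$$|u_{Q_\alpha}-u_{Q_\beta}|^2\leq C_\Sigma K_M(r_k)\int_M|\nabla u|^2\,dV_M.$$
Any two charts in the same component of $\Sigma$ are joined by a chain of overlapping charts. So \eqref{global} holds whenever $u$ has mean zero on each of the $b$ components, and the lower bound follows again.

For the upper bound, \eqref{ahlfors} provides $2k+2$ disjoint balls $B(x_i,r)$ centered on $\Sigma$, with $r=c_\Sigma k^{-1/(n-1)}\leq\min\{r_k,\varepsilon R\}$. The Rayleigh quotient of the function $(1-|y-x_i|/r)_+$ is at most
\begin{equation}\label{bump}
C\,r^{-n-1}|M\cap B(x_i,r)|\leq C\,r^{-2}K_M(r_k),
\end{equation}
and we conclude by \eqref{minmax}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:riemannian}]
Fix an isometric embedding $\Sigma\subset\R^m$. The Euclidean distance on $\Sigma$ is comparable to $d_\Sigma$, and the embedding is $\gamma$-Lipschitz for $d_M$. It extends to a smooth map $F:M\to\R^m$ with $\|DF\|\leq C_\Sigma\gamma$. Indeed, extend each coordinate to a $\gamma$-Lipschitz function, and approximate it within $\eta$ by a smooth $2\gamma$-Lipschitz function. On a collar of small width $\eta$, use a cutoff to interpolate with the extension that is constant along normal geodesics. The two functions differ there by at most $2\gamma\eta$, so the gradient remains bounded by $C\gamma$.

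Choose also a smooth function $\rho$ which vanishes on $\Sigma$, with $|\nabla\rho|\leq2$ and $\rho\geq\frac12d_M(\cdot,\Sigma)$. The map $\iota=(F,\gamma\rho):M\to\R^{m+1}$ is $1$-Lipschitz for $\tilde g=(C_\Sigma\gamma)^2g$, where $g$ is the metric of $M$.

Suppose that $|\iota(y)-x|<s$ with $x\in\Sigma$. Then $d_M(y,x')\leq2s/\gamma$ for some $x'\in\Sigma$. It follows that $|x'-x|\leq C_\Sigma s$, and hence $d_M(y,x)\leq C_\Sigma s$. So the quantity \eqref{def:K} for $(M,\tilde g,\iota)$ is at most $C_\Sigma\gamma^nK_M(C_\Sigma r)$. The Dirichlet energy for $\tilde g$ is $C_\Sigma\gamma^{n-2}$ times that for $g$. By Remark~\ref{rem:lipschitz}, inequality \eqref{global} applies to $(M,\tilde g,\iota)$, and the theorem follows.
\end{proof}

\section{Bounds in terms of mean curvature}\label{sec:curvature}

Throughout this section, $M$ is a filling of $\Sigma$ and $W=W(M)$.

\subsection{Two consequences of the first variation formula}
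The first lemma is a variant of the monotonicity formula and of Carron's Hardy inequality for submanifolds \cite{Ca}. The weight is chosen so that the curvature term carries no weight.

\begin{lemma}\label{lem:hardy}
For $x\in\R^m$ and every Lipschitz function $w$ on $M$,
$$\int_M\frac{w^2}{|y-x|^{n-1}}\leq C\Big(\int_Mw^2|H|^{n-1}+\int_M\frac{|\nabla w|^2}{|y-x|^{n-3}}+\int_\Sigma\frac{w^2}{|y-x|^{n-2}}\Big),$$
where $y$ is the variable of integration.
\end{lemma}

\begin{proof}
Let $\varrho=(|y-x|^2+\eta^2)^{1/2}$ with $\eta>0$. Then
$$\diver_M\big(\varrho^{1-n}(y-x)\big)\geq n\varrho^{1-n}-(n-1)\varrho^{1-n}=\varrho^{1-n}.$$
Applying \eqref{firstvar} to $X=w^2\varrho^{1-n}(y-x)$ gives
$$\int_Mw^2\varrho^{1-n}\leq\int_M\big(w^2\varrho|H|+2\varrho|w||\nabla w|\big)\varrho^{1-n}+\int_\Sigma w^2\varrho^{2-n}.$$
Now use $\varrho|H|\leq\frac14+4^{n-2}(\varrho|H|)^{n-1}$ and $2\varrho|w||\nabla w|\leq\frac14w^2+4\varrho^2|\nabla w|^2$. Absorb the two terms $\frac14\int_M w^2\varrho^{1-n}$ on the left, and let $\eta\to0$.
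\end{proof}

By \eqref{ahlfors}, $\int_\Sigma|y-x|^{2-n}\leq C_\Sigma$ for $x\in\Sigma$. Taking $w=1$, we obtain
\begin{equation}\label{KW}
K_M(r)\leq C_\Sigma(1+W)\qquad\text{for all }r>0.
\end{equation}
Together with Theorem~\ref{thm:volume}, this already gives
\begin{equation}\label{first}
\sigma_b(M)\geq\frac{c_\Sigma}{1+W}.
\end{equation}

The second lemma controls the volume of $M$ in tubes of variable width around $\Sigma$.

\begin{lemma}\label{lem:tube}
If $f:\Sigma\to(0,R/4]$ is a Lipschitz function with $|\nabla f|\leq1/8$, then
$$\int_{M\cap\{d<f\circ\pi\}}\frac{dV_M}{f\circ\pi}\leq C_\Sigma(1+W).$$
\end{lemma}

\begin{proof}
On $M\cap\{d\leq R/2\}$, write $z=y-\pi(y)$, and write $f$ for $f\circ\pi$. By \eqref{dpi}, we now have $|\nabla f|\leq1/4$ and
$$\diver_Mz\geq\tr_{TM}(I-P)-2nd/R.$$
The trace is at least $1$, because $P$ has rank $n-1$. Where $z\neq0$, it is also at least $|z^\top|^2/d^2$, because $Pz=0$. Here $z^\top$ is the component of $z$ tangent to $M$. Let $X_0=z/\max\{d,f\}$. Almost everywhere, we get
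$$\diver_MX_0\geq\frac{3}{4f}-\frac{2n}R\ \text{ on }\{d<f\},\qquad\diver_MX_0\geq-\frac{2n}R\ \text{ on }\{d\geq f\}.$$
Apply \eqref{firstvar} to $X=\min\{1,(2-4d/R)_+\}X_0$. This field vanishes on $\partial M$ and satisfies $|X|\leq1$. Hence
$$\frac34\int_{M\cap\{d<f\}}\frac{dV_M}{f}\leq\int_{M\cap\{d<R/2\}}\Big(|H|+\frac{2n+4}{R}\Big)dV_M.$$
Since $|H|\leq1+|H|^{n-1}$, the right side is at most $C_\Sigma(1+W)$ by \eqref{KW}.
\end{proof}

\subsection{A Faber--Krahn inequality}

\begin{prop}\label{prop:FK}
Let $n\geq3$. There is $\delta=\delta(n)>0$ with the following property. Let $u\geq0$ be a Lipschitz function on $M$, let $U=\{u>0\}$, and suppose that $\ell>0$ satisfies
$$|U_\Sigma|\leq\min\{\ell,\delta R\}^{n-1}\qquad\text{and}\qquad\int_U|H|^{n-1}\,dV_M\leq\ell.$$
Then $\int_\Sigma u^2\,dV_\Sigma\leq C\ell\int_M|\nabla u|^2\,dV_M$.
\end{prop}

\begin{proof}
Using \eqref{ahlfors}, choose $\delta\leq\varepsilon/2$ so that $(\delta R)^{n-1}\leq\frac12|\Sigma\cap B(x,r_0)|$ for all $x\in\Sigma$. For $\lambda>0$, set
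$$A_\lambda=\{x\in\Sigma:u(x)>\lambda\},\qquad I_\lambda(y)=\int_{A_\lambda}\frac{dV_\Sigma(x)}{|x-y|^{n-1}}.$$

\smallskip\noindent\textbf{First step.} We claim that there is $c_0=c_0(n)>0$ such that, for almost every $\lambda$,
\begin{equation}\label{level2}
|A_\lambda|\leq C\,\Ha\big(\{u=\lambda\}\cap\{I_\lambda\geq c_0\}\big).
\end{equation}
We may assume that $\{u=\lambda\}_\Sigma$ is null. Let $x\in A_\lambda$. The density of $A_\lambda$ in $\Sigma\cap B(x,r)$ equals $1$ for small $r$, and it is at most $1/2$ for $r=r_0$. Let $r_x$ be the smallest radius $2^{-j}r_0$, $j\geq0$, for which it is at most $1/2$. The density exceeds $1/2$ at radius $r_x/2$. By \eqref{ahlfors}, both $A_\lambda$ and its complement have measure at least $c\,r_x^{n-1}$ in $\Sigma\cap B(x,r_x)$. Therefore $I_\lambda\geq c_0$ on $B(x,\kappa r_x)$, and \eqref{sepball} gives
$$r_x^{n-1}\leq C\,\Ha\big(\{u=\lambda\}\cap B(x,\kappa r_x)\big).$$
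By Vitali's covering lemma, there are disjoint balls $B(x_i,\kappa r_{x_i})$ whose fivefold enlargements cover $A_\lambda$. Since $5\kappa r_0=\varepsilon R$, we have $|A_\lambda|\leq C\sum_ir_{x_i}^{n-1}$. This proves \eqref{level2}.

Let $G=\{y\in U:I_{u(y)}(y)\geq c_0\}$. Multiplying \eqref{level2} by $2\lambda$, integrating, and using the coarea formula, we obtain
\begin{equation}\label{step1}
\int_\Sigma u^2\,dV_\Sigma\leq C\int_Gu|\nabla u|\,dV_M.
\end{equation}

\smallskip\noindent\textbf{Second step.} We estimate $\int_Gu^2$. For $x\in U_\Sigma$, consider the function $w_x=\min\{u,u(x)\}$ on $M$. If $x\in A_{u(y)}$, then $w_x(y)=u(y)$. So the definition of $G$ gives
\begin{equation}\label{step2}
c_0\int_Gu^2\,dV_M\leq\int_{U_\Sigma}\int_M\frac{w_x(y)^2}{|x-y|^{n-1}}\,dV_M(y)\,dV_\Sigma(x).
\end{equation}
We have $w_x\leq u(x)\mathbf 1_U$ and $|\nabla w_x|\leq|\nabla u|$. By Lemma~\ref{lem:hardy}, the inner integral is at most
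\begin{equation}\label{inner}
Cu(x)^2\Big(\ell+\int_{U_\Sigma}\frac{dV_\Sigma(y)}{|x-y|^{n-2}}\Big)+C\int_M\frac{|\nabla u(y)|^2}{|x-y|^{n-3}}\,dV_M(y).
\end{equation}

Let $s=\min\{\ell,\delta R\}$. For $j=1,2$ and every $y\in\R^m$,
\begin{equation}\label{riesz}
\int_{U_\Sigma}\frac{dV_\Sigma(x)}{|x-y|^{n-1-j}}\leq Cs^j\leq C\ell^j.
\end{equation}
Indeed, $n-1-j\geq0$ because $n\geq3$, so the part outside $B(y,s)$ is at most $s^{j+1-n}|U_\Sigma|\leq s^j$. For $r\leq s$, \eqref{ahlfors} gives $|\Sigma\cap B(y,r)|\leq Cr^{n-1}$. The part inside $B(y,s)$ is then bounded by summing over dyadic annuli.

Write $\mathcal B=\int_\Sigma u^2$ and $\mathcal E=\int_M|\nabla u|^2$. From \eqref{step2}, \eqref{inner} and \eqref{riesz} we get $\int_Gu^2\leq C(\ell\mathcal B+\ell^2\mathcal E)$. Now \eqref{step1} gives $\mathcal B^2\leq C\ell\mathcal E(\mathcal B+\ell\mathcal E)$, and hence $\mathcal B\leq C\ell\mathcal E$.
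\end{proof}

\subsection{Proof of the heat trace estimate}
We adapt Nash's method in the form used by Grigor'yan \cite{Gr} for Faber--Krahn inequalities. Proposition~\ref{prop:FK} involves a second measure, $|H|^{n-1}dV_M$. We deal with it by letting the truncation level depend on the pole of the heat kernel and averaging over the pole.

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
Let $u_k$ be Steklov eigenfunctions whose traces form an orthonormal basis of $L^2(\Sigma)$. For $t>0$, define
$$p_t(x,y)=\sum_ke^{-t\sigma_k}u_k(x)u_k(y),\qquad x\in\Sigma,\ y\in M.$$
This smooth function is the heat kernel of the Dirichlet-to-Neumann operator, extended harmonically in $y$. Replacing a function by its absolute value does not increase the Dirichlet energy, so the semigroup preserves positivity by the Beurling--Deny criterion. It also preserves constants. By the maximum principle,
\begin{equation}\label{markov}
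p_t\geq0\qquad\text{and}\qquad\int_\Sigma p_t(x,y)\,dV_\Sigma(x)=1\quad\text{for all }y\in M.
\end{equation}
Let $Z(t)=\sum_ke^{-2t\sigma_k}$. Then
$$Z(t)=\int_\Sigma\int_\Sigma p_t^2,\qquad-\tfrac12Z'(t)=\int_\Sigma\int_M|\nabla_yp_t|^2.$$

Fix $t,\ell>0$. For $x\in\Sigma$, set
$$\lambda(x)=\min\{\ell,\delta R\}^{1-n}+\frac1\ell\int_Mp_t(x,y)|H(y)|^{n-1}\,dV_M(y).$$
By symmetry, $p_t(x,\cdot)$ has integral $1$ over $\Sigma$. Markov's inequality shows that $u=(p_t(x,\cdot)-\lambda(x))_+$ satisfies both hypotheses of Proposition~\ref{prop:FK}. Since $p_t^2\leq u^2+2\lambda(x)p_t$, it follows that
$$\int_\Sigma p_t(x,\cdot)^2\leq C\ell\int_M|\nabla p_t(x,\cdot)|^2+2\lambda(x).$$
Integrate in $x$ and use \eqref{markov}. With
$$Y(t)=Z(t)-2|\Sigma|(\delta R)^{1-n},\qquad F(\ell)=|\Sigma|\ell^{1-n}+W\ell^{-1},$$
the result is
\begin{equation}\label{ode}
Y(t)\leq-C_1\ell\,Y'(t)+2F(\ell)\qquad\text{for all }t,\ell>0,
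\end{equation}
where $C_1$ depends only on $n$.

The function $Y$ is decreasing, and it is positive on an interval $(0,t_*)$ with $t_*\leq\infty$. On this interval, define $\ell(t)>0$ by $4F(\ell(t))=Y(t)$. Then $\ell'\geq0$. Using $-\ell F'(\ell)\leq(n-1)F(\ell)$ in \eqref{ode}, we find
$$\tfrac12Y\leq-4C_1\ell F'(\ell)\,\ell'\leq C_1(n-1)Y\ell'.$$
Hence $\ell(t)\geq ct$, which means that $Y(t)\leq4F(ct)$. This inequality is trivial for $t\geq t_*$, so the heat trace estimate is proved.

Taking $t=1/\sigma$ with $\sigma>\sigma_k$, and letting $\sigma\to\sigma_k$, we get
\begin{equation}\label{count}
k+1\leq C\big(|\Sigma|\sigma_k^{n-1}+W\sigma_k+|\Sigma|R^{1-n}\big).
\end{equation}
If $W=0$, the right side is at most $C|\Sigma|(\sigma_k+1/R)^{n-1}$. This gives the last assertion.
\end{proof}

\subsection{Proof of the two-sided bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{The upper bound.} Consider the $2k+2$ disjoint balls of radius $r=c_\Sigma k^{-1/(n-1)}\leq R/4$ used in the proof of Theorem~\ref{thm:volume}. Lemma~\ref{lem:tube} with $f\equiv r$ gives $|M\cap\{d<r\}|\leq C_\Sigma(1+W)r$. So $k+1$ of the balls satisfy $|M\cap B(x_i,r)|\leq C_\Sigma(1+W)r/k$. Using the left side of \eqref{bump}, we conclude that
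$$\sigma_k\leq C_\Sigma\frac{1+W}{kr^n}\leq C_\Sigma(1+W)k^{1/(n-1)}.$$

\smallskip\noindent\textbf{The lower bound for $n\geq3$.} In every dimension, \eqref{first} allows us to assume that $k$ is larger than a constant depending on $\Sigma$. The last term of \eqref{count} can then be absorbed on the left. One of the two remaining terms is at least $ck$, which is the required inequality.

\smallskip\noindent\textbf{The lower bound for $n=2$.} Every open arc $I\subset\Sigma$ of length at most $R$, parametrized by arc length, is a chart. Given finitely many disjoint such arcs $I_i$, let $\eta=\frac1{16}\min_i|I_i|$. Define $f=\eta+\frac18\dist(\cdot,\partial I_i)$ on $I_i$, with the distance measured along $I_i$, and $f=\eta$ elsewhere. Then $f\leq|I_i|/8$ on $I_i$ and $T(I_i)\subset\{d<f\circ\pi\}$. Lemma~\ref{lem:tube} yields
\begin{equation}\label{packing}
\sum_i\frac{|T(I_i)|}{|I_i|}\leq C_2(1+W),
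\end{equation}
where $C_2$ depends only on $\Sigma$.

Fix a subdivision of $\Sigma$ into $N$ arcs of length at most $R$. Let $k\geq2N$ and $\ell=4C_2(1+W)/k$. Call an arc $I$ \emph{heavy} if $|T(I)|>\ell|I|$. By \eqref{packing}, a family of disjoint heavy arcs has at most $k/4$ members.

Sufficiently short arcs are not heavy, since $|T(I)|=O(|I|^2)$ on the fixed compact immersed surface $M$. We can therefore refine the subdivision into arcs that contain no heavy arc. Choose such a refinement with the least possible number $q$ of arcs. By minimality, if two consecutive arcs within one of the original $N$ arcs are merged, the result contains a heavy arc. Thus there are at least $(q-N)/2$ disjoint heavy arcs, and $q\leq N+k/2\leq k$.

Each arc $I$ of the refinement has $K(I)\leq\ell$, and their tents are disjoint. By Proposition~\ref{prop:trace}, $\int_\Sigma u^2\leq C\ell\int_M|\nabla u|^2$ whenever $u$ has mean zero on each of them. Hence $\sigma_k\geq c_\Sigma k/(1+W)$, which completes the proof.
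\end{proof}

\section{Twisted balls with small eigenvalues}\label{sec:twist}

As in \cite{CGM}, we make eigenvalues small by stretching the hypersurface along the gradient of a test function. In that paper the stretching comes from wrinkles. To keep the mean curvature small, we instead wind the hypersurface around its own boundary like a helicoid.

\subsection{The local model}
Write $\R^{n+1}=\R^{n-1}\times\mathbb C$, and let $\Pi=\R^{n-1}\times[0,\infty)$ be a half-hyperplane. Fix a smooth function $\chi:\R\to[0,1]$ which is supported in $(-3,0)$ and equal to $1$ on $[-2,-1]$. For $\omega\geq2$, set $\theta(\tau)=\omega\int_0^\tau\chi^n$. The map
$$(x,z)\mapsto\big(x,e^{i\theta(\log|(x,z)|)}z\big)$$
is a diffeomorphism of $\R^{n+1}$, since it preserves the norm and is a fixed rotation near the origin. It is the identity on $\partial\Pi$ and outside the unit ball. Let $\Pi_\omega$ be the image of $\Pi$.

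\begin{lemma}\label{lem:twist}
We have $\int_{\Pi_\omega\cap B(0,1)}(1+|H|)^n\leq C\omega$. Moreover, there is a Lipschitz function supported in $\Pi_\omega\cap B(0,1)$ whose Rayleigh quotient is at most $C\omega^{-1}\log\omega$.
\end{lemma}

\begin{proof}
Write points as $e^\tau(\xi,te^{i\varphi})$, where $(\xi,t)$ lies in the hemisphere $\Sp^{n-1}_+=\{t\geq0\}$ with its round metric $g_0$. The Euclidean metric is $e^{2\tau}\bar g$, with $\bar g=d\tau^2+g_0+t^2d\varphi^2$. The hypersurface is given by $\varphi=\theta(\tau)$, and its induced metric is
$$e^{2\tau}(J^2d\tau^2+g_0),\qquad J=\sqrt{1+t^2\theta'^2}\leq2\omega.$$
Its unit normal for $\bar g$ is $J^{-1}(t^{-1}\partial_\varphi-t\theta'\partial_\tau)$. Taking the divergence, we find that its mean curvature for $\bar g$ satisfies $|\bar H|=t|\theta''|J^{-3}$. The Euclidean mean curvature satisfies $|H|\leq e^{-\tau}(|\bar H|+n)$, and it vanishes unless $-3<\tau<0$. Since
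$$t|\theta''|\leq Ct\omega\chi^{n-1}=C(t\omega)^{1/n}(t\theta')^{(n-1)/n}\leq C\omega^{1/n}J,$$
we have $|\bar H|^nJ\leq C\omega$. The first assertion follows.

Let $u=\min\{1,(-1-\tau)_+\}$. Its $L^2$ norm on the boundary does not depend on $\omega$, while
$$\int_{\Pi_\omega}|\nabla u|^2=\int_{-2}^{-1}e^{(n-2)\tau}\,d\tau\int_{\Sp^{n-1}_+}\frac{dV_{g_0}}{\sqrt{1+\omega^2t^2}}\leq C\,\frac{\log\omega}{\omega}.$$
This proves the second assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
There is $c_1=c_1(n)>0$ such that, for $k\geq1$ and $r\leq c_1k^{-1/(n-1)}$, the unit ball contains $k+1$ disjoint balls of radius $r$ centered on $\partial\Pi$. In each of them, replace $\Pi$ by a translate of $r\Pi_\omega$.

The inversion centered at $(0,-2)$, followed by a similarity, maps $\Pi\cup\{\infty\}$ onto $\mathbb B^n\times\{0\}$. It maps the modified hypersurface onto an embedded filling $M$ of $\Sp^{n-1}\times\{0\}$, which is diffeomorphic to a ball and flat outside the images of the small balls. On the unit ball, this fixed conformal map distorts lengths by a bounded factor, and the mean curvature of the image is at most $C(1+|H|)$. Lemma~\ref{lem:twist}, scaling and \eqref{minmax} give, for $0<p\leq n$,
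\begin{equation}\label{twist}
\begin{gathered}
\big||M|-|\mathbb B^n|\big|\leq C_3k\omega r^n,\qquad\int_M|H|^p\leq C_3k\omega r^{n-p},\\
\sigma_k(M)\leq C_3\frac{\log\omega}{\omega r},
\end{gathered}
\end{equation}
where $C_3$ depends only on $n$.

For part (1), take $k=j$, $r=e^{-j}$ and $\omega=j^2e^j$, with $j$ large. Then $|M_j|\to|\mathbb B^n|$, $\int_{M_j}|H|^p\leq C_3j^3e^{-(n-1-p)j}$ and $\sigma_j(M_j)\leq C/j$.

In part (2), the lower bound is Theorem~\ref{thm:main}. The flat ball shows that the infimum is at most $Ck^{1/(n-1)}$. Now take $r=c_1k^{-1/(n-1)}$ and $\omega=w/(C_3kr)$, so that $\omega\leq Cw$. If $\omega\geq2$, then \eqref{twist} gives $W(M)\leq w$ and $\sigma_k(M)\leq Ck(\log w)/w$. If $\omega<2$, then $k^{1/(n-1)}\leq Ck/w$, and the flat ball already gives this bound. \qed

\begin{thebibliography}{99}

\bibitem{BMW} G. Basso, D. Marti and S. Wenger, \emph{Geometric and analytic structures on metric spaces homeomorphic to a manifold}, arXiv:2303.13490.

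\bibitem{Ca} G. Carron, \emph{In\'egalit\'es de Hardy sur les vari\'et\'es riemanniennes non-compactes}, J. Math. Pures Appl. 76 (1997), 883--891.

\bibitem{CCH} T. Chakradhar, B. Colbois and A. Hassannezhad, \emph{Lower bounds for the low Steklov eigenvalues}, arXiv:2605.30254.

\bibitem{CLY} S.-Y. Cheng, P. Li and S.-T. Yau, \emph{Heat equations on minimal submanifolds and their applications}, Amer. J. Math. 106 (1984), 1033--1065.

\bibitem{CDE} B. Colbois, E. Dryden and A. El Soufi, \emph{Bounding the eigenvalues of the Laplace--Beltrami operator on compact submanifolds}, Bull. Lond. Math. Soc. 42 (2010), 96--108.

\bibitem{CG} B. Colbois and A. Girouard, \emph{Metric upper bounds for Steklov and Laplace eigenvalues}, arXiv:2108.03101.

\bibitem{CGG} B. Colbois, A. Girouard and K. Gittins, \emph{Steklov eigenvalues of submanifolds with prescribed boundary in Euclidean space}, arXiv:1711.06458.

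\bibitem{CGGS} B. Colbois, A. Girouard, C. Gordon and D. Sher, \emph{Some recent developments on the Steklov eigenvalue problem}, arXiv:2212.12528.

\bibitem{CGH} B. Colbois, A. Girouard and A. Hassannezhad, \emph{The Steklov and Laplacian spectra of Riemannian manifolds with boundary}, arXiv:1810.00711.

\bibitem{CGM} B. Colbois, A. Girouard and A. M\'etras, \emph{Hypersurfaces of Euclidean space with prescribed boundary and small Steklov eigenvalues}, arXiv:1811.11463.

\bibitem{CGi} B. Colbois and K. Gittins, \emph{Upper bounds for Steklov eigenvalues of submanifolds in Euclidean space via the intersection index}, arXiv:2010.12248.

\bibitem{Fe} H. Federer, \emph{Curvature measures}, Trans. Amer. Math. Soc. 93 (1959), 418--491.

\bibitem{Gr} A. Grigor'yan, \emph{Heat kernel upper bounds on a complete non-compact manifold}, Rev. Mat. Iberoamericana 10 (1994), 395--452.

\bibitem{HM} A. Hassannezhad and L. Miclo, \emph{Higher order Cheeger inequalities for Steklov eigenvalues}, arXiv:1705.08643.

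\bibitem{Ja} P. Jammes, \emph{Une in\'egalit\'e de Cheeger pour le spectre de Steklov}, Ann. Inst. Fourier 65 (2015), 1381--1385.

\bibitem{Ki} K. Kinneberg, \emph{Lower bounds for codimension-1 measure in metric manifolds}, arXiv:1602.06440.

\bibitem{MS} U. Menne and C. Scharrer, \emph{A priori bounds for geodesic diameter. Part III}, arXiv:1709.05504.

\bibitem{NSW} P. Niyogi, S. Smale and S. Weinberger, \emph{Finding the homology of submanifolds with high confidence from random samples}, Discrete Comput. Geom. 39 (2008), 419--441.

\bibitem{PS} L. Provenzano and J. Stubbe, \emph{Weyl-type bounds for Steklov eigenvalues}, arXiv:1611.00929.

\bibitem{Se} S. Semmes, \emph{Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincar\'e inequalities}, Selecta Math. 2 (1996), 155--295.

\bibitem{St} E. M. Stein, \emph{Harmonic analysis}, Princeton University Press, 1993.

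\bibitem{To} P. Topping, \emph{Relating diameter and mean curvature for submanifolds of Euclidean space}, Comment. Math. Helv. 83 (2008), 539--546.

\end{thebibliography}

\end{document}
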